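\documentclass{llncs}
\usepackage{amsmath,amssymb}
\newcommand{\eps}{\varepsilon}
\newcommand{\opt}{{\sf opt}}
\begin{document}

\title{Approximation schemes for minimum-power $k$-connectivity in the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Given $n$ stations in the plane, where transmitting to range $r$ takes power $r^\alpha$ for a
fixed $\alpha\ge2$, the {\sf Minimum-Power $k$-Connected Subgraph} problem asks for ranges of
least total power whose communication graph is $k$-connected. We give a randomized
polynomial-time approximation scheme (PTAS) for the directed version of this problem.
Here $k$ is part of the input, and the exponent of the running time does not depend on it.
For every fixed $k$ we also give a PTAS for the undirected version, and for both versions of
{\sf Minimum-Power $k$-Outconnected Subgraph}. To our knowledge, no approximation scheme was
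known for any of these problems for any $k\ge2$. The problems are NP-hard in the plane and
APX-hard in three dimensions.
\end{abstract}

\section{Introduction}

\subsection{Motivation and problems considered}

A wireless network that has to survive $k-1$ station failures must be $k$-connected, and we
would like to achieve this with as little power as possible. Much of the work on this question,
including that of Cohen and Nutov \cite{CN}, allows arbitrary edge costs. In the motivating
application, however, the stations are points in the plane and the cost is a power of the
distance. We show that in this setting one can come arbitrarily close to the optimum.

\begin{definition}
Let $P$ be a set of $n$ points (nodes) in the plane and fix $\alpha\ge2$.
A {\em range assignment} is a function $r:P\to\mathbb R_{\ge0}$, and its {\em power} is
$\sum_u r(u)^\alpha$. Its graph has the arc $uv$ if $|uv|\le r(u)$ in the {\em directed model},
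and if $|uv|\le\min\{r(u),r(v)\}$ in the {\em symmetric model}.
\end{definition}

The symmetric model is that of \cite{CN}, on the complete graph with costs $c(uv)=|uv|^\alpha$.
A graph is {\em $k$-outconnected from $s$} if $s$ has $k$ internally disjoint paths to each other
node. It is {\em $k$-connected} if this holds for every $s$.

\medskip\noindent
{\sf Minimum-Power $k$-Connected Subgraph} ({\sf MP$k$CS}):\\
{\em Instance:} A set $P$ of $n$ points in the plane and an integer $k<n$.\\
{\em Objective:} Find a range assignment of least power whose graph is $k$-connected.

\medskip\noindent
{\sf Minimum-Power $k$-Outconnected Subgraph} ({\sf MP$k$OS}):\\
{\em Instance:} As above, with a root $s\in P$.\\
{\em Objective:} Find a range assignment of least power whose graph is $k$-outconnected from $s$.

\subsection{Our Results}

For arbitrary symmetric costs, \cite{CN} gave ratio $O(\log k)$ for {\sf MP$k$OS} and
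$O(\log k\log\frac n{n-k})$ for {\sf MP$k$CS}, by way of the edge-multicover problem.
Belgi and Nutov recently obtained ratio $2$ for edge-multicover \cite{BN1} and ratio $23$ for the
min-cost $k$-connected subgraph problem \cite{BN2}. This gives ratio $6$ for {\sf MP$k$OS} and,
by \cite{HKMN}, ratio $48$ for {\sf MP$k$CS}. Work on fault-tolerant range assignment gave ratio $4$
for $k=2$ \cite{CW} and ratios $O(k)$ \cite{HIM,CSKS}. Constant ratios for $k=1$ appear in
\cite{KKKP,ACMP,Gra,Amb}. Our main result is the following.

\begin{theorem}\label{t:all}
For every fixed $\alpha\ge2$, {\sf MP$k$CS} in the directed model admits a randomized PTAS,
where $k$ is part of the input.
\end{theorem}

That is, in time $n^{f(\eps,\alpha)}$ we find a feasible assignment that, with probability at least
$1/2$, has power at most $(1+\eps)\opt$, where $\opt$ is the optimal value. We count arithmetic
operations on distances and their powers at unit cost.

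The proof reduces arbitrary $k$ to a constant that depends only on $\eps$ and $\alpha$.
For constant $k$ we can treat both problems in both models.

\begin{theorem}\label{t:fixed}
For every fixed $\alpha\ge2$ and $k$, {\sf MP$k$CS} and {\sf MP$k$OS} admit a randomized PTAS, in
both the symmetric and the directed model.
\end{theorem}

Already for $k=1$ these problems are NP-hard in the plane and APX-hard in $\mathbb R^3$
\cite{CPS,Fuchs}, so we cannot expect exact algorithms or an extension to higher dimension.
The closest earlier approximation scheme is that of Czumaj and Lingas \cite{CL}, for minimum
Euclidean {\em length} and fixed $k$. Its analysis charges the crossings of a random grid to the length
of the solution. This fails for $\alpha\ge2$, where a dense curve of any length costs almost nothing.

\subsection{Overview of the techniques}

For fixed $k$, we can make all points in a square of side $t$ inseparable by $k-1$ failures at
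cost $O(t^\alpha)$. We use this to repair every change that we make to an optimal solution.
We first move the solution to a family of candidate gadgets of total cost $O(\log n)\cdot\opt$.
We then buy a set of closed curves, which leaves an instance of treewidth $O(\log n)$, and solve
this instance in time single-exponential in the treewidth.

For large $k$, we round the points to sites and give each point weight $1/k$. We show that the
optimum depends continuously on the site weights, whatever the value of $k$. To transfer a solution
from one value of $k$ to another, we add slack to it, sample its ranges, and add a thin copy
of a light spanner. A violated cut can then cross only a bounded number of spanner edges, and
such cuts survive the sampling after a cheap repair.

Several tools are borrowed. Buying curves to reduce treewidth is Klein's contraction form
\cite{Kle} of Baker's method \cite{Baker}, and our repairs along boundaries resemble Arora's patching
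\cite{Arora}. Planarity of shortest paths under the costs $|uv|^\alpha$ was used in \cite{BNSWW}.
Splitting a min-power solution into small parts goes back to \cite{ACMP,Gra}, and we count
candidates by the method of Clarkson and Shor \cite{CS}. The dynamic program combines the determinant
approach of \cite{BCKN} with the algebraic view of connectivity in \cite{LLW,CR}.
Adding a few copies of a tree to take care of most cuts is an idea from \cite{KKOZ}.

\section{Two geometric lemmas}

Throughout, $\eps$ is small, $c(uv)=|uv|^\alpha$, and $c(H)$ is the total cost of a graph $H$.
It suffices to prove ratios $1+O(\eps)$. A subscript in $O(\cdot)$ shows a further dependence of the
hidden constant.

\begin{lemma}\label{l:path}
Any finite set in a square of side $t$ has a Hamiltonian path of cost $O(t^\alpha)$.
\end{lemma}
\begin{proof}
Visit the points in the order of the Hilbert curve. This curve is H\"older with exponent $1/2$, so
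the squared edge lengths sum to $O(t^2)$. Each length is $O(t)$, and $\alpha\ge2$. \qed
\end{proof}

The {\em greedy spanner} $K$ of a point set is built by scanning all pairs by increasing length.
A pair $uv$ is added if the current graph has no $uv$-path of cost at most $2c(uv)$.
Thus $K$ contains a minimum spanning tree, whose cost we denote by $W$, and every pair $uv$ is
joined in $K$ by a path of cost at most $2c(uv)$.

\begin{lemma}\label{l:K}
(i) $K$ is a subgraph of the Delaunay triangulation.
(ii) Every connected subgraph of $K$ costs at most $3$ times its minimum spanning tree; so $c(K)\le3W$.
(iii) Only $O(1)$ edges of length at least $t$ have an end in a given square of side $t$; so $K$ has
bounded degree.
\end{lemma}
\begin{proof}
If the closed disc with diameter $uv$ contains a third point $x$, then $c(ux)+c(xv)\le c(uv)$, and $uv$ is
not added. This gives (i). The greedy $2$-spanner of a connected planar graph costs at most $3$ times its
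minimum spanning tree \cite{ADDJS}. A subgraph of $K$ is its own greedy spanner, which gives (ii).

If (iii) fails, there are edges $yz$ and $y'z'$ of lengths $a\ge b\ge t$, where $a=|y'z'|$ and $y'z'$ is
scanned later, such that $|yy'|\le t/100$ and the directions differ by at most one degree.
Then $|zz'|\le a-0.9b$. When $y'z'$ was scanned, its ends were joined through $yz$ at cost at most
$2(b/100)^\alpha+b^\alpha+2(a-0.9b)^\alpha$. This is convex in $b$ and is at most $2a^\alpha$ for $b=0$ and for $b=a$.
So $y'z'$ was not added, a contradiction. \qed
\end{proof}

\section{A PTAS for fixed $k$ (proof of Theorem~\ref{t:fixed})}

In this section hidden constants may depend on $k$. Instances of bounded size are solved by enumeration.
We treat all four cases together, choosing $s$ arbitrarily for {\sf MP$k$CS}.

A {\em fault} is a pair $(Z,Y)$ of node sets with $|Z|+|Y|<k$. It deletes the nodes in $Z$ and the arcs $sy$
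with $y\in Y$. For {\sf MP$k$CS} we require $Y=\emptyset$, and for {\sf MP$k$OS} we require $s\notin Z\cup Y$.
By Menger's Theorem, a graph is feasible iff after every fault each surviving node is reachable from every
surviving node ({\sf MP$k$CS}) or from $s$ ({\sf MP$k$OS}).

Let $N(v)$ consist of $v$ and its $k$ nearest points, and let $\rho(v)$ be the largest distance from $v$ to
$N(v)$. Note that $\rho(v)\le\rho(u)+|uv|$. Put
\[ \ell(uv)=\max\{|uv|,\rho(u),\rho(v)\}, \qquad w(uv)=\ell(uv)^\alpha . \]
A {\em link} is an edge $uv$ of the greedy spanner $K$ of $P$, and $w(uv)$ is its {\em weight}.
Buying it means making $N(u)\cup N(v)$ a clique. This takes power at most $\kappa\, w(uv)$, where
$\kappa=2(k+1)3^\alpha$. We write $u\sim v$, and say that $u,v$ are {\em linked}, if they are in the same
component of the bought links. The cliques of a component form a $k$-connected graph. Hence
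{\em two linked nodes stay connected after every fault that they both survive.}

\begin{lemma}\label{l:link}
We have $w(K)=O(W)$. If $X\subseteq P$ lies in a square of side $t$ and $\rho(x)\le t$ for some $x\in X$,
then $X$ can be linked with weight $O(t^\alpha)$.
\end{lemma}
\begin{proof}
Let $H\subseteq K$ be connected, with more than $k$ nodes. For $e\in H$, $\ell(e)$ is at most $k$ times the
length of the longest edge of $H$ within $k$ hops of $e$. Degrees are bounded, so $w(H)=O(c(H))$.
This proves the first claim. By Lemma~\ref{l:path}, $X$ lies in a connected $H\subseteq K$ with
$c(H)=O(t^\alpha)$. If this $H$ has at most $k$ nodes, then it has $O(1)$ edges, each with $\ell=O(t)$. \qed
\end{proof}

So $\opt=O(W)$ and $\sum_v\rho(v)^\alpha=O(W)$. Also $W=O(\opt)$, since applying Lemma~\ref{l:path} to
each disc of a feasible solution gives a connected graph.

\begin{definition}
Let $b$ be an integer power of two. A {\em block of scale $b$} is an open axis-parallel square of side $14b$,
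centered at a point of $2b\mathbb Z^2$, that contains more than $k$ points of $P$.
A {\em gadget} is a digraph on the points of a block, together with a {\em price} and a range assignment
that realizes the digraph and has power at most this price.
\end{definition}

The points of a block can be linked with weight $O(b^\alpha)$. A set of gadgets is {\em feasible} if the union
of its digraphs is. The pointwise maximum of its assignments then has power at most the total price.

We view a link with $b/2<\ell(uv)\le b$ as a gadget of price $\kappa w(uv)$, in a block of scale $b$ whose center
is nearest to $u$. Each block carries $O(1)$ links. Indeed, Lemma~\ref{l:K}(iii) handles the links with
$|uv|\ge b/4$. For the others $\rho(u)>b/4$, and a block has $O(1)$ such points $u$.

Let $b_0$ be the largest power of two with $nb_0^\alpha\le\eps W$. We translate $P$ so that no point
lies on any grid line used below. The theorem follows from the next three lemmas, which are proved later.

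\begin{lemma}\label{l:cand}
We can construct in randomized polynomial time a family $\mathcal G$ of gadgets, with scales between $b_0$ and
$O_\eps(W^{1/\alpha})$, that has the following properties.
\begin{itemize}
\item[(i)] Each block carries $O_\eps(1)$ gadgets, each with $O_\eps(1)$ tails and price $O_\eps(W)$.
The expected sum of $b^\alpha$ over the blocks carrying gadgets is $O_\eps(W\log n)$.
\item[(ii)] There is a feasible set of links and gadgets from $\mathcal G$ of expected price at most
$\opt+O(\eps W)$. The sum of $b^\alpha$ over its gadgets from $\mathcal G$ is $O_\eps(W)$.
\end{itemize}
\end{lemma}

A {\em selection instance} consists of nodes, fixed arcs, and priced arc sets (again called gadgets).
We seek a cheapest set of gadgets that is feasible together with the fixed arcs.
The instance has {\em width} $\omega$ if it comes with a tree decomposition, with bags of at most $\omega$ nodes and
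gadgets, in which the ends of each arc lie in a common bag, along with its gadget if it has one.

\begin{lemma}\label{l:width}
Given $\mathcal G$, we can construct in randomized polynomial time a set $F$ of links and a selection instance
of width $O_\eps(\log n)$, whose gadgets are links and members of $\mathcal G$. Every feasible selection is
feasible for $P$ when $F$ is added. The expected sum of $\kappa w(F)$ and the least price of a feasible
selection is at most $\opt+O(\eps W)$.
\end{lemma}

\begin{lemma}\label{l:dp}
A selection instance of width $\omega$ with polynomially bounded integer prices can be solved, with high
probability, in time $2^{O(\omega)}$ times a polynomial.
\end{lemma}

To deduce Theorem~\ref{t:fixed}, round the prices up to multiples of $\eps W$ divided by the number of gadgets,
and apply the three lemmas in turn. The time is polynomial. The expected excess over $\opt$ is $O(\eps)\opt$,
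so Markov's inequality completes the proof.

\subsection{Candidate gadgets (proof of Lemma~\ref{l:cand})}

\paragraph{Pieces.}
Fix an optimal assignment $r$. We divide the arcs of its graph among {\em pieces}.
A piece $g$ has a block $B_g$ of scale $b_g$ and a set of {\em transmitters} $u$, within
$\ell_\infty$-distance $2b_g$ of the center of $B_g$. Their ranges $r_g(u)\le b_g$ realize the arcs of $g$.
The pair $(g,u)$ is a {\em role} with {\em origin} $u$. Each node will have at most four roles per scale, and for
some $A=O_\eps(1)$, $A\ge1$,
\begin{equation}\label{e:pieces}
\mathbb E\sum_{(g,u)}r_g(u)^\alpha\le(1+O(\eps))\opt, \qquad \sum_{(g,u)}b_g^\alpha\le AW .
\end{equation}

In the directed model each node $u$, with its outgoing arcs, is a piece. Its scale is the least power of two
that is at least $\max\{r(u),\rho(u)\}$.

In the symmetric model let $m\approx1/\eps$ be a power of two. Pick $j\in\{0,\dots,m-1\}$ at random, and call
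the numbers $2^{j+im}$, $i\in\mathbb Z$, {\em thresholds}. For each threshold $\tau$ take a randomly shifted grid of
side $m\tau$. Assign an edge $e$ to the least threshold $\tau\ge\ell(e)$, and to the cell containing a fixed
end of $e$. The edges of one cell form a piece of scale $m\tau$, and $r_g(u)$ is the length of its longest edge at $u$.

Here all degrees are at least $k$, so $r(u)\ge\rho(u)$ and the edges at $u$ have $\ell\le2r(u)$.
Node $u$ is in at most four pieces per threshold. For the least threshold $\tau\ge2r(u)$, it is in more
than one with probability $O(1/m)$. The smaller thresholds contribute at most $4\sum_{\tau<2r(u)}\tau^\alpha$,
whose expectation is $O(r(u)^\alpha/m)$. All scales of $u$ are at most $m2^{m+1}r(u)$. This proves (\ref{e:pieces}).

\paragraph{Candidate blocks.}
Let $\eta=\eps/A$ and $\lambda=\eta/20$, let $\delta\le\eta\lambda/8$ be a power of two, and let $M>k$ be a
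sufficiently large constant. Fix a scale $b>b_0$ with $b^\alpha\le AW$.
The {\em cells} of this scale are the squares of the grid of side $\delta b$.
The {\em representatives} are $s$ and, in each cell, $M$ points other than $s$ (all of them if there are fewer).

A block $B$ is {\em heavy} if $s$ is within distance $b$ of it, or if the links with an end within distance $b$ of it
have total weight above $(\delta b/M)^\alpha$. Otherwise it is {\em light}.
There are $O_\eps(W/b^\alpha)$ heavy blocks. Every link near a light block has $\ell\le\delta b/M$, so each
point of the block has $M$ other points within distance $\delta b$.

We use the following theorem of Klein, Plotkin and Rao \cite{KPR,FT}.
Given a planar graph with edge lengths $w$ and $\Delta>0$, one can efficiently sample a partition into connected
{\em clusters} such that any two nodes of a cluster are at distance at most $\Delta$ in the graph, and each edge $e$
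joins different clusters with probability $O(w(e)/\Delta)$.
Apply it to $K$ with $\Delta=(\delta b)^\alpha$. The expected number of clusters is $O_\eps(W/b^\alpha)$.

By Lemma~\ref{l:link}, the closed disc circumscribing a block meets $O(\delta^{-\alpha})$ clusters in expectation.
A light block is {\em good} if this disc meets at most $\sigma=\lceil\delta^{-\alpha}/\eta\rceil$ clusters.
It fails to be good with probability $O(\eta)$. Fix a {\em leader} in each nonempty cell. The {\em type} of a good
block records, for each position of a cell in the block, the cluster of the leader or that the cell is empty.

\begin{lemma}\label{l:types}
The number of types is $O_\eps(1)$ times the number of clusters.
\end{lemma}
\begin{proof}
Split the discs of the good blocks into $O(1)$ classes of pairwise disjoint discs, and fix a class. Join two clusters
if some disc of the class meets both, and fix one such disc for the pair.

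Take any $N$ clusters, spanning $E$ pairs, and sample each of them with probability $1/\sigma$. Keep a pair if
its two clusters are the only sampled ones that meet its disc. This has probability at least $1/(e\sigma^2)$.
The points in a closed disc induce a connected subgraph of the Delaunay triangulation \cite{Dil}. So the kept pairs
form a minor of that triangulation, and $E/(e\sigma^2)\le3N/\sigma$.

Hence every subgraph of the graph of pairs has average degree $O(\sigma)$, and the graph has $2^{O(\sigma)}$
cliques per cluster. The clusters of a type form a clique, and a clique gives $O_\eps(1)$ types. \qed
\end{proof}

The {\em candidate blocks} are the heavy blocks and one good block of each type. For each of them, $\mathcal G$
contains all assignments of ranges in $\eta b\mathbb Z\cap[0,2b]$ to subsets of the representatives within
$\ell_\infty$-distance $3b$ of its center. The price is the power. The digraph consists of all arcs leaving these
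nodes in the directed model, and of all edges among them in the symmetric model.
There are $O_\eps(\log n)$ scales, so (i) holds.

\paragraph{Moving the pieces.}
If $b_g\le b_0$, or if $B_g$ is light but not good, we discard $g$ and link $B_g$. By (\ref{e:pieces}) the expected
weight is $O(\eps W)$.

Consider any other piece $g$, and write $b=b_g$. Its {\em target} $B'_g=B_g+\xi$ is $B_g$ if this block is heavy, and
otherwise the candidate of the same type. Each role $(g,u)$ gets an {\em image}. If $B_g$ is heavy and $u$ is a
representative, the image is $u$. Otherwise the role is {\em moved}: its image is chosen independently and uniformly
among the representatives other than $s$ within distance $4\delta b$ of $u+\xi$. There are at least $M$ of these.
Note that the roles with image $s$ are exactly those with origin $s$.

The image gets range $r_g(u)+2\eta b$, rounded up to a multiple of $\eta b$. This turns $g$ into a gadget of
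$\mathcal G$, and the price increases by $O(\eta b^\alpha)$ per role. We also buy the following links.

\begin{enumerate}
\item[(L1)] If $B_g$ is light, we link all $x\in B_g$ and $y\in B'_g$ with $|x+\xi-y|\le4\delta b$.
\item[(L2)] If a role of scale $b$ has image $z$ with $\rho(z)\le\eta b$, we link all points within distance $\eta b$ of $z$.
\item[(L3)] Two roles {\em collide} if they have the same image, different origins, and scales within a factor
$1/\lambda$. We link the target of every role that collides.
\end{enumerate}

For (L1), first buy all links inside the two blocks. Unless a block contains all of $P$, each resulting component has a
point within distance $\eta b$ of the boundary of its block. Cover these strips by $O(1/\eta)$ squares of side $\eta b$, and
link the points of the block in each square. This has weight $O(\eta b^\alpha)$ and leaves $O(1/\eta)$ components.
Any required pair can be linked with weight $O((\delta b)^\alpha)$, through the leaders of two corresponding cells, which
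share a cluster. At most $O(1/\eta)$ such pairs are needed. So (L1) has weight $O(\eta b^\alpha)$, and so does (L2).

For (L3), fix a candidate block. Let $x$ be the number of roles whose targets meet it and have scale within a factor
$1/\lambda$ of its scale $b$. It is linked with probability at most $\min\{1,x^2/M\}\le x/\sqrt M$.
The sum of $xb^\alpha$ over all candidates is $O_\lambda(AW)$, so for large $M$ the expected weight is $O(\eps W)$.
By (\ref{e:pieces}), the total price is as claimed in (ii).

\paragraph{Feasibility.}
By (L1) and (L2), every image is linked to its origin. The image $z$ of a moved role of scale $b$ has $M$ points within
distance $8\delta b$, and these are linked to $z$. For a point $z$, let $o(z)$ be the origin of a role of largest scale
with image $z$, and let $o(z)=z$ if there is no such role. Given a fault $(Z,Y)$, consider the fault $(o(Z),o(Y))$ in the
optimal graph.

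We claim that for each arc $uv$ surviving the latter fault, either $u\sim v$, or the new solution has an arc $xy$ with
$x\sim u$ and $y\sim v$ that survives $(Z,Y)$.

Let $g$ be the piece of $uv$, and write $b=b_g$. If $g$ was discarded, or if all of $B'_g$ is linked, then $u\sim v$.
Assume neither holds. Then no point $z\in B'_g$ is the image of a role of scale $b_1>b/\lambda$, since otherwise
$\rho(z)\le20b\le\eta b_1$ and (L2) links $B'_g$. Moreover no role of $g$ collides. So $o$ maps the image of each role of
$g$ to its origin. In particular, the image $x$ of $(g,u)$ is not in $Z$.

Let $X=Z\cup Y$ if $u=s$, and $X=Z$ otherwise. We have $v\notin o(X)$, and we need $y\notin X$.
\begin{itemize}
\item In the symmetric model, take the image of $(g,v)$.
\item In the directed model with $B_g$ light, $M$ points lie within distance $4\delta b$ of $v+\xi$. They are linked to
$v$ and are in the range of $x$. Take one outside $X$.
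\item In the directed model with $B_g$ heavy, take $y=v$ if $v\notin X$. Otherwise $o(v)\ne v$, so $v$ is the image of a
moved role, of scale $b_1\le b/\lambda$. Then $M$ points within distance $8\delta b_1\le\eta b$ of $v$ are linked to $v$ and
are in the range of $x$. Take one outside $X$.
\end{itemize}
This proves the claim.

Finally, a node $p\in o(Z)\setminus Z$ is the origin of a moved role. It is thus linked to $M$ points, one of which is not
in $o(Z)$. Given two nodes that must be connected after $(Z,Y)$, replace them by such points if necessary, and take a path
in the optimal graph that survives $(o(Z),o(Y))$. The claim turns it into a sequence of surviving arcs, each linked to the
next. This proves Lemma~\ref{l:cand}.

\subsection{Reducing the width (proof of Lemma~\ref{l:width})}

\paragraph{Free blocks.}
A block is {\em marked} if it carries a gadget of $\mathcal G$ or a link of scale above $b_0$. Let $\Lambda$ be the sum of
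$b^\alpha$ over the marked blocks. Choose $A'=O_\eps(1)$, $A'\ge1$, so that $\mathbb E\Lambda\le A'W\log n$ and the sum in
Lemma~\ref{l:cand}(ii) is at most $A'W$. Let $t\approx A'\eps^{-1}\log n$ be a power of two, and let $h=\lceil A't/\eps\rceil$.

The {\em free} blocks are all blocks of scale $4b_0$ and, for each marked block of scale $b$, the $O(t)$ blocks of scale $b/t$
that meet its boundary. Since $\alpha\ge2$, their sum of $b^\alpha$ is $O(nb_0^\alpha+\Lambda/t)$, which is $O(\eps W)$ in
expectation. A marked or free block is {\em kept} unless it lies in a free block of larger scale. Every marked block that is
not kept, and every block of scale at most $b_0$, lies in a kept free block. Each point of the plane is in $O_\eps(\log n)$
kept blocks.

Let $\Gamma$ be the plane graph formed by the boundaries of the kept blocks. Its vertices are the points where a horizontal
side meets a vertical side. The sides of a block of scale $b$ lie on lines at odd multiples of $b$, so a line determines its scale.
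Hence each edge of $\Gamma$ is on $O(1)$ boundaries, and a closed block meets $O(1)$ sides of blocks of equal or larger scale.

A kept block that meets the boundary of a marked block of scale $b$ has scale above $b/(4t)$, since otherwise it lies in a free
block of scale $b/t$. Summing over the scales, {\em the boundary of a kept marked block has $O(t)$ vertices.}

For a vertex $x$, take a kept block of smallest scale with $x$ on its boundary, and let $\pi(x)$ be a point of $P$ in it.
Each block is taken $O(1)$ times. By Lemma~\ref{l:link}, the weights needed to link $\pi(x)$ to $\pi(y)$, summed over all
edges $xy$ of $\Gamma$, total $O(\Lambda+W)$.

\paragraph{Walls and hubs.}
The {\em depth} of a face is its distance from the outer face in the dual graph. An edge between depths $i-1$ and $i$ has
{\em level} $i$. Pick $j\in\{1,\dots,h\}$ at random, and select the edges whose level is $j$ modulo $h$. A {\em wall} is a
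connected component of the selected edges. The depths around a vertex differ by at most two, so all edges of a wall have the
same level. A kept block is {\em hit} if a wall meets its boundary. For a marked block this has probability $O(t/h)$.

The {\em bought} blocks are the kept free blocks and the hit blocks that carry a link. The set $F$ links $\pi(x)$ to $\pi(y)$
for each selected edge $xy$. For each bought block of scale $b$, it also links all points within distance $20b$ of the block.
The expected weight is
\[ O\bigl((\mathbb E\Lambda+W)/h+\eps W+Wt/h\bigr)=O(\eps W) . \]
Join each bought block to the walls meeting its boundary. A {\em hub} is a connected component of this relation that contains
a block. All points in the blocks of a hub are linked by $F$.

The selection instance has the nodes of $P$ and $k$ new nodes per hub. Fixed arcs join these new nodes, in both directions, to
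all points in the blocks of the hub. The gadgets, including links, are those of the {\em live} blocks, namely the kept marked
blocks that are neither free nor hit.

A path through a new node connects two linked points. So a feasible selection together with $F$ is feasible for $P$.

Conversely, take the solution of Lemma~\ref{l:cand}(ii). Replace each of its gadgets from $\mathcal G$ in a hit block by links
that link the block. The expected weight is $O(A'Wt/h)=O(\eps W)$. Now every gadget or link is live or lies in a bought block.
The live ones form a feasible selection. Indeed, after any fault, a surviving arc inside a bought block can be replaced by a path
through one of the $k$ new nodes of its hub. Also, every surviving new node has a surviving neighbor in $P$, other than $s$ in
the case of {\sf MP$k$OS}.

\paragraph{The tree decomposition.}
Let $D$ be the planar graph whose vertices are the faces and the walls. Two faces are adjacent if they share an unselected edge.
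A face is adjacent to the walls that meet its closure.

Let $i\ge1$ be a selected level, and let $X$ be a component of the dual graph on the faces of depth at least $i$. The remaining
faces are also connected in the dual. So $X$ is the inside of a cycle of level $i$, which belongs to one wall. Let $D_X$ be the
subgraph of $D$ induced by this wall, the faces of $X$ of depth below $i+h$, and the walls of level $i+h$ inside $X$. One further
subgraph is induced by the faces of depth below $j$ and the walls of level $j$. These subgraphs cover $D$, and they are glued
together in a tree-like way at walls.

Following decreasing depths gives a spanning tree of each subgraph, rooted at the outer wall or face. Its root paths consist of at
most $h$ consecutive faces and at most two walls. A planar graph with a rooted spanning tree has an efficiently computable tree
decomposition in which each bag lies in three root paths \cite{Epp}. Gluing these gives a tree decomposition of $D$.

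The {\em trace} of a kept block consists of the faces inside it and the walls meeting its closure. The trace of a hub is the union
of the traces of its blocks. All traces are connected in $D$.

A root path meets the traces of $O_\eps(\log n)$ live blocks and hubs. Its first face is in $O_\eps(\log n)$ blocks, and each further
face adds $O(1)$. A wall in the trace of a block either lies inside the block, which happens for $O_\eps(\log n)$ blocks, or meets
its boundary. In the second case the block is not live, and if it is bought then it belongs to the one hub of that wall.

Replace each bag by the following items: the gadgets of the live blocks whose traces meet the bag, the tails of these gadgets, and
the new nodes of the hubs whose traces meet the bag. The bags containing an item form a subtree. For a tail this holds because all
its blocks contain its face. For each point $p$ that is not a tail, attach a copy of a bag that contained the face of $p$, and add
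$p$ to the copy. This gives width $O_\eps(\log n)$ and proves Lemma~\ref{l:width}.

\subsection{Solving the selection instance (proof of Lemma~\ref{l:dp})}

We work in characteristic two. Take a digraph with root $s$, and ignore the arcs entering $s$. Each node $u\ne s$ has a vector
$a_u$ of $k$ indeterminates. An arc $e=uv$ has $a_e=a_u$ if $u\ne s$, and each arc $sv$ has its own vector of indeterminates.
Each arc also has indeterminates $\lambda_{e,1},\dots,\lambda_{e,k}$. An arc present in several gadgets gets separate
$\lambda$'s for each occurrence, but the same $a_e$. Consider the square linear system
\begin{equation}\label{e:sys}
\sum_{e=uv}\lambda_{e,i}\,\langle a_e,\,x_v-x_u\rangle=0 \qquad (v\ne s,\ 1\le i\le k)
\end{equation}
in unknown $k$-dimensional vectors $x_v$, where $x_s=0$. We claim that its determinant is a nonzero polynomial iff the digraph is
$k$-outconnected from $s$.

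Suppose that a fault $(Z,Y)$ leaves a nonempty set $X$ of unreachable surviving nodes. The $k|X|$ equations of $X$ involve only the
vectors $x_v$ with $v\in X$, and the scalars $\langle a_e,x_u\rangle$ of the arcs entering $X$. Treat these as $|Z|+|Y|$
independent scalars, one for each deleted node or arc. The equations then have a $k$-dimensional space of solutions, obtained by
making all the vectors equal. So their rank is at most $k|X|+|Z|+|Y|-k<k|X|$.

Conversely, let the digraph be $k$-outconnected. Take indeterminates $\mu_e$, and specialize the vectors $a_v$ to the solution of
$a_v=\sum_{e=uv}\mu_ea_e$. The matrix $I-\mu$ of this system is nonsingular.

For every $v$, we have $a_v\ne0$, and the vectors of the arcs entering $v$ have rank $k$. To see the latter, take $k$ internally
disjoint $sv$-paths and put the unit vectors on their first arcs. Set $\mu=1$ on their arcs except the last ones, and $\mu=0$
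elsewhere. Setting $\mu=1$ on one last arc as well shows that $a_v\ne0$.

Put $\lambda_{e,1}=\mu_e$. Choose the other $\lambda$'s so that the vectors $\sum_{e=uv}\lambda_{e,i}a_e$, $1\le i\le k$, form
a basis for each $v$. The equations with $i=1$ say that the scalars $y_v=\langle a_v,x_v\rangle$ satisfy $(I-\mu)y=0$.
So $y=0$, and then (\ref{e:sys}) gives $x_v=0$. This proves the claim.

A digraph is $k$-connected iff it and its reverse are $k$-outconnected from each of $k$ distinct roots. For {\sf MP$k$CS} we
therefore use a block-diagonal matrix of $2k$ such systems. Let $M(\mathcal S)$ be the matrix of a selection $\mathcal S$.
With further indeterminates $z$ and $\xi_g$, consider
\[ \sum_{\mathcal S}z^{\,{\rm price}(\mathcal S)}\Bigl(\prod_{g\in\mathcal S}\xi_g\Bigr)\det M(\mathcal S) . \]
The least power of $z$ with a nonzero coefficient is the optimal price. By the Schwartz--Zippel Lemma, with high probability this
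remains true after substituting random elements of a large field for all indeterminates except $z$.

In characteristic two the determinant is a sum over perfect matchings of rows to columns. Each entry is a sum of terms, and each term
belongs to one arc occurrence, which we assign to a bag containing its ends and its gadget. We evaluate the sum by the standard dynamic
program for counting weighted perfect matchings. Its state records which gadgets of the bag are selected, and which rows and columns of
the nodes of the bag are already matched. There are $2^{O(\omega)}$ states. Deleting gadgets one at a time recovers an optimal selection.
This proves Lemma~\ref{l:dp}, and the proof of Theorem~\ref{t:fixed} is complete.

\section{A PTAS for arbitrary $k$ (proof of Theorem~\ref{t:all})}

In this section the problem is {\sf MP$k$CS} in the directed model, and hidden constants do not depend on $k$. The notation is
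independent of the previous section. Let $D(q,r)$ be the closed disc with center $q$ and radius $r$.

\begin{definition}
A {\em site instance} $(Q,\rho,\mu,k)$ with parameter $\delta$ has a finite set $Q$ of at least two {\em sites} in the plane.
Site $q$ has a radius $\rho(q)>0$ and a {\em mass} $\mu(q)\in(0,4]$, and there are $k\mu(q)$ nodes at $q$. We require
\begin{equation}\label{e:site}
|qq'|\ge\delta\rho(q)\ \mbox{ for all } q'\ne q, \qquad \mu\bigl(D(q,\rho(q))\bigr)\ge3 .
\end{equation}
The {\em normalized power} of an assignment is its power divided by $k$.
\end{definition}

\begin{lemma}\label{l:snap}
If $n<3k$, the problem admits a PTAS. Otherwise we can move the points of $P$ to obtain a site instance with $\delta=\eps/4$ and
all masses below $3$. Solutions can be converted between the two instances, in either direction, with a factor $1+O(\eps)$ in power.
\end{lemma}

\begin{lemma}\label{l:transfer}
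For all $\eps$ and $\delta$ there is a $k_1$ with the following property. Let $(Q,\rho,\mu,k)$ and $(Q,\rho,\mu',k')$ be site instances
with $k'\ge k_1$ and $|\mu(q)-\mu'(q)|\le1/k_1$ for all $q$. From a solution of the first, of normalized power $p$, we can compute in
randomized polynomial time a solution of the second, of expected normalized power at most $(1+O(\eps))p$.
\end{lemma}

These lemmas give Theorem~\ref{t:all} as follows. If $k\le k_1$, apply Theorem~\ref{t:fixed}. Otherwise take the site instance of
Lemma~\ref{l:snap}, and round its masses up to multiples of $1/k_1$, obtaining an instance with connectivity $k_1$. By
Lemma~\ref{l:transfer}, the normalized optimum grows by a factor of at most $1+O(\eps)$. Solve the new instance by
Theorem~\ref{t:fixed}, after separating coincident nodes by a negligible displacement. Then use Lemma~\ref{l:transfer} in the opposite
direction, to return to connectivity $k$. Repeating the algorithm and keeping the best output gives the required success probability.

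\subsection{Rounding to sites (proof of Lemma~\ref{l:snap})}

Let $\bar\rho(v)$ be the least radius of a disc centered at $v$ that contains at least $3k$ points. If $n<3k$, let it be the diameter of $P$.
We first show that $\sum_v\bar\rho(v)^\alpha=O(\opt)$.

Put $d=\bar\rho(v)/16$, and suppose that an optimal solution has $r(v)<d$. Some point is at distance at least $8d$ from $v$. So for
each $j=1,\dots,7$, at least $k$ nodes in the open disc of radius $jd$ around $v$ reach outside it. Those of range below $d$ lie in
the $j$-th annulus of width $d$. The seven annuli contain fewer than $3k$ points, so at least $k/2$ nodes near $v$ have range at
least $d$. We charge $\bar\rho(v)^\alpha$ to these nodes evenly, or to $v$ itself if $r(v)\ge d$. A node $u$ is charged by $O(k)$
points $v$ for each dyadic value of $\bar\rho(v)$, and only if $\bar\rho(v)\le16r(u)$. So its total charge is $O(r(u)^\alpha)$.

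Scan the points. Move $v$ to an existing site within distance $\eps\bar\rho(v)$ if there is one, and otherwise make $v$ a site.
Put $\rho=2\bar\rho$. Since $\bar\rho$ is $1$-Lipschitz, for $n\ge3k$ we get (\ref{e:site}) and masses below $3$.
In either direction, replacing $r(v)$ by $(1+2\eps)(r(v)+2\eps\bar\rho(v))$ preserves all arcs. By Minkowski's inequality this
increases the power by a factor $1+O(\eps)$.

If $n<3k$, there are $O_\eps(1)$ sites, and thus $O_\eps(1)$ relevant ranges. We enumerate the number of nodes with each range at each site.

\subsection{Changing the connectivity (proof of Lemma~\ref{l:transfer})}

Let $\theta=12/\eps$. We choose constants $\beta,\gamma,\lambda,\sigma,\eta,1/k_1$ in this order, each sufficiently small in terms of
$\eps$, $\delta$ and the previous ones. Let $K$ be the greedy spanner of $Q$, and let $W$ be the cost of a minimum spanning tree of $Q$.
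By (\ref{e:site}), $\sum_q\rho(q)^\alpha=O_\delta(W)$.

We also have $W=O(p)$. For any bipartition of $Q$, at least $k$ discs of the given solution contain sites of both parts. Indeed, if
fewer than $k$ nodes of a part reach the other part, then all its nodes do. So the paths of Lemma~\ref{l:path}, one per disc, form a
$k$-edge-connected multigraph of cost $O(kp)$. By the tree packing theorem it has a spanning tree of cost $O(p)$.

\paragraph{Groups.}
Scan the sites by increasing $\rho$. If $D(q,2\rho(q))$ meets $D(h,2\rho(h))$ for an earlier {\em center} $h$, set $h(q)=h$.
Otherwise $q$ becomes a center, and $h(q)=q$. The {\em group} $G(h)$ of a center is the set of sites in $D(h,\rho(h))$.
Groups are disjoint and have mass at least $3$, and $G(h(q))\subseteq D(q,5\rho(q))$.

Every $x\in G(h)$ has $\rho(x)\ge\rho(h)/6$, since otherwise the disc of the center $h(x)\ne h$ would lie inside that of $h$.
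By (\ref{e:site}), also $\rho(x)\le\rho(h)/\delta$, and a group has $O(\delta^{-2})$ sites. So its heaviest site has mass $\Omega(\delta^2)$.

\paragraph{Creating slack.}
Give each node weight $1/k$. We allow a node to be split into nodes of smaller weight.
Given a partition $(A,B,S)$ of $Q$, call a node {\em crossing} if its site is in $A$ and its disc meets $B$. The {\em value} of the
partition is $\mu(S)$ plus the weight of the crossing nodes. The partition is {\em proper} if $B\ne\emptyset$ and some node with site
in $A$ is not crossing. Since the given solution is $k$-connected, proper partitions have value at least $1$.

For each edge $qq'$ of the minimum spanning tree, let the sites of $\{q,q'\}\cup G(h(q))\cup G(h(q'))$ reach each other. Let $R(q)$ be the
resulting range of site $q$. Then $\sum_qR(q)^\alpha=O_\delta(W)$, and the resulting digraph on $Q$ cannot be separated by sites of mass below $3$.

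To {\em boost} a node at $q$ is to raise its range to at least $R(q)$. We boost a $\beta$ fraction of every node. At each site we also
boost the weight $\beta$ with the smallest ranges, or all of the weight if $\mu(q)\le\beta$. This costs $O_\delta(\beta W)$.

Now every proper partition has value at least $1+\beta^2$. To see this, let $v_0\ge1$ be its original value, and let $v_1$ be its value
when all nodes are boosted. Its present value is at least $(1-\beta)v_0+\beta v_1$. If $D(a,R(a))$ misses $B$ for some $a\in A$, then $v_1\ge3$.
Otherwise the non-crossing node is not boosted. Then weight $\beta$ at its site was originally non-crossing, and $v_1\ge v_0+\beta$.

We call the resulting weighted nodes {\em old}. Their weighted power is at most $(1+\eps)p$. Let $r_0(q)$ be the minimum of $\rho(q)$
and the old ranges at $q$. Then
\begin{equation}\label{e:slack}
\begin{array}{l}
\mbox{if $B\ne\emptyset$ and $D(a,r_0(a))$ misses $B$ for some $a\in A$,}\\
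\mbox{then $(A,B,S)$ has value at least $1+\beta^2$.}
\end{array}
\end{equation}
Indeed, if such a partition is not proper, then $r_0(a)=\rho(a)$ and the value is $\mu(A\cup S)\ge3$.

Taking $A=\{q\}$ and $B=Q\setminus D(q,r_0(q))$ shows that $\mu(D(q,r_0(q)))\ge1+\beta^2$. Either this disc contains a site $x$ with
$\rho(x)\le\eps r_0(q)$, or it contains only $O_{\eps,\delta}(1)$ sites. In both cases the disc around $q$ of radius
$r_1(q)=(1+\eps)r_0(q)\le2\rho(q)$ has $\mu'$-mass above $1$. Let $C(q)$ be a set of $k'+1$ nodes of the new instance in this disc.

\paragraph{The new assignment.}
Each new node gets the largest of the ranges given to it in the following three steps.

\smallskip\noindent
{\em Step 1: base ranges.} Every node at $q$ gets range $r_1(q)$, and so it reaches $C(q)$.

\smallskip\noindent
{\em Step 2: copies.} Call a center $h$ {\em pooled} if some $q$ with $h(q)=h$ has $\rho(q)>\rho(h)/\lambda$. The sites of its group are
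then {\em grouped}. Any other site is {\em heavy} if $\mu(q)\ge\sigma$, and {\em light} otherwise.

Each site has a {\em pool} of new nodes. A heavy site uses its own nodes. A grouped site uses all nodes of its group. A light site $q$
uses all nodes of $G(h(q))$ if $h(q)$ is pooled, and otherwise the nodes of the heaviest site of $G(h(q))$, which is heavy.
Distinct pools are disjoint, and the pool of $q$ lies in $D(q,12\rho(q))$.

For an old node of weight $w$ and range $r$ at site $q$, we independently draw a Poisson number of {\em copies}, with mean $k'w$.
We ignore these copies if $q$ is not heavy and $r<\theta\rho(q)$. Otherwise they are sent to the pool of $q$. Each pool places its copies
on distinct nodes, by decreasing $r$, until it runs out of nodes. A node holding a copy gets range $(1+2\eps)r$.

\smallskip\noindent
{\em Step 3: links.} For sites $q,q'$ let $t=|qq'|+4\rho(q)+4\rho(q')=O_\delta(|qq'|)$. A {\em thick link} $qq'$ gives range $t$ to all of
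$C(q)\cup C(q')$. A {\em thin link} $qq'$ creates $\lceil\gamma k'\rceil$ {\em tokens} of range $t$ at each of its ends. All tokens are
processed by decreasing range. A token at $q$ is placed on a node of $C(q)$ that holds no token yet, if there is one, and gives that node its range.

Every edge of $K$ is a link. In addition, each site $q$ has {\em private} links, along a path as in Lemma~\ref{l:path} through the sites of
$D(q,\theta\rho(q))$. The private links of grouped sites are thick, and so are the edges of $K$ specified next. All other links are thin.

\paragraph{The thick edges of $K$.}
Let $v$ be an old node with range $r$ and disc $D_v$. A site $x\in D_v$ is {\em small} for $v$ if $\rho(x)\le r/\theta$.

The {\em route} of $v$ is a connected subgraph of $K$, of cost $O(r^\alpha)$, that contains all sites of $D_v$ and all edges of $K$ between them.
Lemma~\ref{l:path} gives a connected subgraph of this cost containing the sites. By Lemma~\ref{l:K}(ii), adding the edges at most triples its cost.

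We next choose a bounded number of {\em probes} in $D_v$. Every site of $D_v$ that is not small is a probe. So is every site of $D_v$ that has a
$K$-edge to such a site, or a $K$-edge of length at least $\eta r$, and so is the site of $v$. By (\ref{e:site}) and Lemma~\ref{l:K}(iii), the number of
these is bounded.

Cover the part of $D_v$ within distance $\eta r$ of its boundary by $O(1/\eta)$ squares of side $\eta r$. In each square, connect the small sites by
paths of $K$, and make one of them a probe. These paths form the {\em fence} of $v$, which costs $O(\eta r^\alpha)$. By construction,
\begin{equation}\label{e:probe}
\begin{array}{l}
\mbox{each component of $K$ on the small sites of $D_v$ contains a probe,}\\
\mbox{or a site that the fence connects to a small probe.}
\end{array}
\end{equation}
For each probe, fix a path in the route from the site of $v$ to the probe.

An edge $e\in K$ is made thick if the old nodes whose routes contain $e$ have weight at least $1/\beta$. It is also made thick if the old nodes whose
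fences contain $e$ have weight at least $\gamma\beta^2/10$.

The last rule guards against bad samples. Order $Q$ by a preorder of a spanning tree of $K$. A {\em test} is a Boolean combination of a sufficiently
large constant number of statements about an old node $v$, of the following forms, where $x\in Q$:
\begin{itemize}
\item the site of $v$, or its $i$-th probe, precedes $x$;
\item $x$ is in $D_v$, or is small for $v$;
\item the $i$-th probe of $v$ is small for $v$.
\end{itemize}
There are polynomially many tests. Each statement is an inequality of degree at most two in a bounded number of parameters of $v$, so the tests have
bounded VC-dimension.

An edge $e$ that is not yet thick defines a bounded number of {\em families}, each of weight below $1/\beta$. One consists of the nodes whose route
contains $e$. For each $i$ and each direction, another consists of the nodes whose path to the $i$-th probe uses $e$ in that direction.
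For a family and a test, consider the number of copies drawn of the members that pass the test. By the Vapnik--Chervonenkis inequality \cite{DL},
its largest deviation from its mean, over all tests, has expectation $O(\sqrt{k'})$, where the constant does not depend on $k_1$. We make $e$ thick if
some deviation exceeds $k'^{3/4}$. This has probability $O(k'^{-1/4})$.

\paragraph{The power.}
All bounds here are for the expected normalized power. The copies contribute at most $(1+O(\eps))p$.

At a heavy site, base ranges add power only to the extent that the site has fewer copies of its own than nodes. The expected shortage is
$O(k'/k_1+\sqrt{k'})$ nodes. So the base ranges at heavy and light sites add $O_\delta((k_1^{-1/2}+\sigma)W)$.
The base ranges and private links of a pooled group cost $O_{\eps,\delta}(\rho(h)^\alpha)$, and hence $O_{\eps,\delta}(\lambda^\alpha W)$ over all such groups.
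Thin links cost $O_{\eps,\delta}(\gamma W)$.

The three rules for thick edges of $K$ cost $O_\delta(\beta p)$, $O_\delta(\eta p/(\gamma\beta^2))$ and $O(k'^{-1/4}W)$, respectively.
By the order in which the constants were chosen, the total is $(1+O(\eps))p$.

\paragraph{Feasibility.}
Suppose that deleting a set $Z$ of fewer than $k'$ nodes destroys strong connectivity. Color the survivors red and blue, using both colors, so that no
arc goes from red to blue. Survivors at the same site have the same color.

Define a color $\chi(q)$ for each site. If $q$ has survivors, it is their color. Otherwise it is the common color of the survivors in $C(q)$ with range at
least $4\rho(q)$. If there are none, it is red. Thus a blue site has a blue survivor within distance $2\rho(q)$.

A thin link is {\em broken} if all its tokens at one end were placed on nodes of $Z$. Fewer than $1/\gamma$ links are broken.
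A token at $q$ that was not placed on $Z$ yields a survivor in $C(q)$ with at least its range. This holds even if the token was not placed at all, since
then all $k'+1$ nodes of $C(q)$ hold tokens of at least that range. So the ends of a thick or unbroken link have the same color.
In particular, $K$ has fewer than $1/\gamma$ bichromatic edges, and none of them is thick.

Call $q$ {\em exposed} if one of its private links is broken. Grouped sites are never exposed. If $q$ is not exposed, then all sites of
$D(q,\theta\rho(q))$ have the same color.

Let $Q^*$ consist of the light sites that are exposed or whose pool has no survivor. A pool without survivors that serves a light site is a single site of
mass $\Omega(\delta^2)$, and its center is not pooled. So $|Q^*|\le1/\gamma+O_{\delta,\lambda}(1)$, and therefore $\sigma|Q^*|\le\beta^2/10$.

Let $S$ consist of the heavy or exposed sites without survivors. It has at most $2/\sigma$ heavy sites, and its other sites are in $Q^*$.
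Let $A$ and $B$ be the red and the blue sites outside $S$. We observe the following.
\begin{equation}\label{e:obs}
\begin{array}{l}
\mbox{If $q$ is red, and $D(q,r)$ contains a site of $B$ or a blue site $x$ with}\\
\mbox{$\rho(x)\le r/\theta$, then $D(q,(1+\eps)r)$ contains a blue survivor.}
\end{array}
\end{equation}
This is clear if the blue site $x$ has $\rho(x)\le r/\theta$. Otherwise $x\in B$ and $q\in D(x,\theta\rho(x))$. So $x$ is exposed, and since $x\notin S$ it has survivors.

Apply (\ref{e:obs}) to the site $a$ of a red survivor, whose range is at least $r_1(a)$. It follows that $D(a,r_0(a))$ misses $B$. By (\ref{e:slack}),
the partition $(A,B,S)$ has value at least $1+\beta^2$.

Call an old node $v$ {\em charged} if its site is in $A\setminus Q^*$ and one of the following holds.
\begin{enumerate}
\item[(a)] Some bichromatic edge of $K$ joins two sites that are small for $v$.
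\item[(b)] Some probe of $v$ is in $B$, or is small and blue.
\end{enumerate}
By (\ref{e:probe}), a crossing node is charged unless its site is in $Q^*$ or its fence has a bichromatic edge. Each of these two exceptions has total
weight at most $\beta^2/10$.

We show that the number of copies of charged nodes is within $O(k'^{3/4})$ of its mean. The sets $A\setminus Q^*$ and $B$, and the set of blue sites, are
unions of a bounded number of intervals of the preorder. So the conditions below are tests.

Split the charged nodes satisfying (a) according to the first bichromatic edge $e$ that witnesses it. Each class is given by a test in the route family of $e$.
Split the other charged nodes according to the first probe that witnesses (b). The path to this probe starts at a red site and ends at a blue one. So it uses
bichromatic edges from red to blue exactly once more than from blue to red. Hence the count for each class is a signed sum of counts of a test in the
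path families of the bichromatic edges. These edges are not thick and their number is bounded, which proves the statement.

Finally, consider a copy of a charged node with site $q$ and range $r$. If $q$ is not heavy, then it is not exposed, and so $r\ge\theta\rho(q)$.
Thus the copy was sent to the pool of $q$. This pool has a survivor, all its survivors are red, and it lies within distance $\eps r$ of $q$.
By (\ref{e:obs}), a node of the pool with range at least $(1+2\eps)r$ reaches a blue survivor, and hence is in $Z$.

If the copy had not been placed, every node of the pool would have such a range, which is impossible. So the copies of charged nodes are placed on distinct
nodes of $Z$, in pools that have survivors. In addition, $Z$ contains all nodes of the heavy sites in $S$. Therefore
\[ \frac{|Z|}{k'}\ \ge\ (1+\beta^2)-\frac{2}{\sigma k_1}-\frac{3\beta^2}{10}-O(k'^{-1/4})\ >\ 1 . \]
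This contradicts $|Z|<k'$. Lemma~\ref{l:transfer} follows, and the proof of Theorem~\ref{t:all} is complete.

\section{Conclusions and open problems}

We have shown that directed {\sf MP$k$CS} in the plane admits a PTAS with $k$ part of the input. For fixed $k$, the same holds for {\sf MP$k$CS} and
{\sf MP$k$OS} in both models. The exponents of the running times are very large, and we made no attempt to reduce them.

The main open problem is to extend Theorem~\ref{t:all} to the symmetric model. Our transfer argument does not apply there: a site of tiny mass can buy a long
range almost for free, and so obtain its neighbors from distant stations. We also leave open {\sf MP$k$OS} with unbounded $k$, the case $\alpha<2$, where
Lemma~\ref{l:path} fails, and the existence of deterministic schemes.

\end{document}
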